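\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Optimal number of local settings for confirming or amending a quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I show that every anticipated $n$-qubit state of rank $r$ can be confirmed or incrementally amended with $O(nr^{\log_2 3}+r^3)$ local measurement settings, with error bars that cover all unmeasured degrees of freedom and need no prior on the actual state.
For $2\le r\le n$ this number is optimal up to a universal constant.
\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Complete tomography of $n$ qubits with projective single-qubit measurements takes $3^n$ settings.
Most experiments, however, are built to produce a particular state $\sigma$, and what one wants from the data is a confirmation of this anticipated state or a modest correction to it.
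One may hope that this lesser task can be done with far fewer settings.

Rau \cite{rau} argued that it can.
His evidence procedure centers an entropic prior on $\sigma$ and infers the width of that prior from the data.
If a small set of observables agrees well with expectations, the posterior is narrow in all directions, including those never measured.
This conclusion relies on a Gaussian approximation and, more importantly, on the prior.
A deviation that the chosen observables cannot see leaves the data unchanged, however large it is.
It remains to be decided when the data alone justify such error bars, and how many measurements this takes.

For states of low rank $r$ much has been learned since.
Compressed sensing recovers them from Pauli expectation values \cite{gross}, and generic local observables work, too \cite{kech}, but in both cases the number of observables exceeds $2^n$.
Recording full outcome distributions is more economical.
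Five bases determine every pure state among all states, with an error linear in the error of the data \cite{carmeli}, and matrix completion yields small measurement schemes for higher rank \cite{baldwin,sofi}.
These constructions are not restricted to single-qubit measurements.
With that restriction, $O(n)$ or fewer bases are known to suffice for pure states outside an exceptional set \cite{wang,pereira,verdeil}, and random local bases have been examined numerically \cite{baldwin}.
I am not aware of a published bound, polynomial in both $n$ and $r$, that covers every state of rank $r$.

A parallel line of work counts copies rather than settings.
Almost every pure state can be certified from few copies by single-qubit measurements \cite{hps,clsw}.
Gupta, He and O'Donnell extended this to every pure state, at the price of adapting each measurement to earlier outcomes on the same copy \cite{gho}.
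They also showed that without such adaptation some states need exponentially many copies.

In the present paper I determine the number of settings.
A \textit{setting} is a product basis $\{e^i_x\}$, obtained by choosing one orthonormal basis for each qubit.
Given $k$ settings and a Hermitian operator $\Delta$, let
\begin{equation}
	\|\Delta\|_M:=\max_{1\le i\le k}\sum_x \big|\langle e^i_x|\Delta|e^i_x\rangle\big| .
\end{equation}
Thus $\|\rho-\sigma\|_M$ is the largest $\ell_1$ distance between the outcome distributions of $\rho$ and $\sigma$.
I say that the settings \textit{stably confirm} $\sigma$ if there is a constant $\kappa$ such that
\begin{equation}
	\|\rho-\sigma\|_1\le\kappa\,\|\rho-\sigma\|_M
\label{stable}
\end{equation}
for all states $\rho$, of any rank.
The trace norm on the left bounds the error of every observable, measured or not.
Let $k(n,r)$ be the least $k$ such that every $\sigma$ of rank at most $r$ is stably confirmed by some $k$ settings, which may depend on $\sigma$.
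Write $\nu:=\log_2 3$.

The main result is a pair of matching bounds.
\textit{For all $n$ and $r$,}
\begin{equation}
	k(n,r)\le K(n,r):=\min\{2nr^\nu+2r^3,\ (2n+1)r^2\},
\label{upper}
\end{equation}
\textit{and for $2\le r\le n$,}
\begin{equation}
	k(n,r)\ge (nr^\nu+r^3)/171 .
\label{lower}
\end{equation}
The settings behind (\ref{upper}) are explicit Pauli settings in a random local frame.
They accomplish the three tasks posed in Ref.~\cite{rau}: they verify $\sigma$, they identify small amendments to it, and they supply error bars.
With $N$ copies per setting these error bars decay as $N^{-1/2}$.
With fewer than $k(n,r)$ settings and any amount of readout noise, the worst-case error decays no faster than $N^{-1/4}$.
I will also show that $O(n^2r^\nu+nr^3)$ random settings, chosen without knowledge of the state, stably determine any fixed state of rank $r$ with probability one.

Several ingredients are borrowed.
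The use of positivity to complete a density matrix, and of compactness to pass from uniqueness to stability, follows Refs.~\cite{baldwin,carmeli}.
The downward closed family that selects the settings is an analogue of the cone-closed bases used in polynomial identity testing \cite{afgs}.
Operators with vanishing marginals, which drive the lower bound, are a familiar tool in the quantum marginal problem; see, e.g., Ref.~\cite{qiu}.
For $r=1$ my settings reduce, up to the choice of frame, to the $2n+1$ settings analyzed in Ref.~\cite{wang}.
What is new is the completion rule for arbitrary supports, its count, and the matching obstruction.

The results concern settings, not copies or computing time.
As in Ref.~\cite{carmeli}, the constant $\kappa$ is not explicit.
The lower bound of Ref.~\cite{gho} implies that for some $\sigma$ it must be exponential in $n$, whichever settings are used.

Section \ref{procedure} describes the procedure, proves (\ref{upper}) and derives the error bars.
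Section \ref{example} works out the case of cat states, whose generalization proves (\ref{lower}).
Section \ref{conclusion} summarizes and lists what remains open.

\section{\label{procedure}Confirmation procedure}

Let $S$ be the support of $\sigma$, of dimension $r$.
Let $P$ be the projector onto $S$, and $Q:=1-P$.
For every state $\rho$ the deviation $\rho-\sigma$ lies in the closed cone
\begin{equation}
	\mathcal{K}_S:=\{\Delta=\Delta^\dagger : Q\Delta Q\ge0\} .
\end{equation}
Call $\Delta$ \textit{invisible} if $\|\Delta\|_M=0$.
I shall construct at most $K(n,r)$ settings for which no nonzero element of $\mathcal{K}_S$ is invisible.

I identify a set of qubits $y\subseteq\{1,\dots,n\}$ with its bit string and with the integer $\sum_{j\in y}2^{j-1}$.
The symbols $<$, $\le$ and $+$ refer to these integers, $|y|$ is the cardinality, and $\oplus$ is the symmetric difference.
One has
\begin{equation}
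	y\oplus y'\le y+y' ,
\label{triangle}
\end{equation}
with equality if $y$ and $y'$ are disjoint.

The first step is to choose a local frame $U=U_1\otimes\dots\otimes U_n$, with basis vectors $e_y:=U|y\rangle$.
For $0\le b\le 2^n$ define
\begin{equation}
	R_b:=\max_U\,\dim\spn\{Pe_y : y<b\} .
\end{equation}
The maximum is attained for Haar-almost every $U$.
Indeed, a suitable Gram determinant is a real-analytic function on the connected group $U(2)^n$ that does not vanish identically.
Relabelling $e_y\to e_{x\oplus y}$ merely swaps basis vectors on some qubits and preserves the Haar measure.
Hence almost every frame is \textit{regular}, in the sense that
\begin{equation}
	\dim\spn\{Pe_{x\oplus y}:y<b\}=R_b\quad\mbox{for all $x$ and $b$}.
\label{regular}
\end{equation}
Fix a regular frame, and let
\begin{equation}
	D:=\{b : R_{b+1}=R_b+1\} .
\end{equation}
Since $R_0=0$ and $R_{2^n}=r$, the family $D$ has $r$ members.
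It can be found by Gaussian elimination on the vectors $Pe_y$.
By (\ref{regular}), for every $b\notin D$ and every $x$ there is a vector
\begin{equation}
	v_{x,b}=e_{x\oplus b}+\sum_{y<b}c^{x,b}_y\,e_{x\oplus y}\ \in\ S^\perp .
\label{relation}
\end{equation}

The family $D$ is closed under taking subsets.
To see this, let $b\notin D$ and $j\notin b$, and apply (\ref{relation}) with $x=\{j\}$.
It expresses $Pe_{b\cup\{j\}}$ through the vectors $Pe_{y\oplus\{j\}}$ with $y<b$.
By (\ref{triangle}) all their labels are smaller than $b\cup\{j\}$, so $b\cup\{j\}\notin D$.
In particular $\emptyset\in D$.

The second step is to choose the settings.
Define
\begin{equation}
	\mathcal{B}:=\{B : b\in D \mbox{ or } B\setminus b\in D \mbox{ for all } b\subseteq B\} .
\label{family}
\end{equation}
For each $B\in\mathcal{B}$, measure every qubit outside $B$ along $Z$ and every qubit in $B$ along $X$ or $Y$, in all $2^{|B|}$ combinations.
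Here $X,Y,Z$ are the Pauli matrices in the frame $U$.
On a single qubit $X$ and $Y$ span $|0\rangle\langle1|$ and $|1\rangle\langle0|$.
The settings belonging to $B$ therefore determine all matrix elements $\Delta_{uu'}:=\langle e_u|\Delta|e_{u'}\rangle$ with $u\oplus u'=B$.
If $\Delta$ is invisible, then
\begin{equation}
	\Delta_{uu'}=0\quad\mbox{whenever } u\oplus u'\in\mathcal{B} .
\label{zeros}
\end{equation}

I claim that \textit{the only $\Delta\in\mathcal{K}_S$ satisfying (\ref{zeros}) is zero.}
Suppose otherwise, and pick a nonzero element $\Delta_{uu'}$ for which the integer $B:=u\oplus u'$ is smallest.
Then $B\notin\mathcal{B}$, so $B$ is a disjoint union of two sets $b,b'\notin D$.
Both are nonempty, hence distinct, and one may assume $b<b'$.
Put $x:=u\oplus b$, so that $u=x\oplus b$ and $u'=x\oplus b'$.
Put $v:=v_{x,b}$ and $v':=v_{x,b'}$.

The number $\langle v|\Delta|v\rangle$ is a linear combination of elements $\Delta_{x\oplus y,x\oplus y'}$ with $y,y'\le b$.
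For these,
\begin{equation}
	y\oplus y'\le 2b<b+b'=B ,
\end{equation}
so they all vanish by the minimality of $B$.
Thus $\langle v|\Delta|v\rangle=0$.
On $S^\perp$ the form $\Delta$ is positive semidefinite, and the Cauchy-Schwarz inequality gives
\begin{equation}
	\langle v|\Delta|v'\rangle=0 .
\label{cs}
\end{equation}
On the other hand, $\langle v|\Delta|v'\rangle$ equals $\Delta_{uu'}$ plus a combination of elements $\Delta_{x\oplus y,x\oplus y'}$ with $y\le b$, $y'\le b'$ and $(y,y')\neq(b,b')$.
For these, $y\oplus y'\le y+y'<B$, so they vanish as well.
Then (\ref{cs}) says that $\Delta_{uu'}=0$, a contradiction.
This proves the claim.

Next the settings must be counted.
Their number is $\sum_{B\in\mathcal{B}}2^{|B|}$.
Fix $B\in\mathcal{B}$, and let $L$ consist of the subsets of $B$ that are not in $D$.
Let $E$ consist of those $b\subseteq B$ for which both $b$ and $B\setminus b$ are in $D$.
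By (\ref{family}), every subset of $B$ belongs to exactly one of $E$, $L$ and $\{B\setminus b:b\in L\}$.
Hence
\begin{equation}
	2^{|B|}=|E|+2|L| .
\end{equation}
In particular, $L$ contains at most half the vertices of the hypercube of subsets of $B$.
The Laplacian of a hypercube has spectral gap $2$, so the number of edges leaving $L$ is at least $2|L|(1-|L|/2^{|B|})\ge|L|$.

As $D$ is closed under subsets, each such edge joins some $y\in D$ to some $y\cup\{j\}\notin D$.
By (\ref{family}) the remainder $y':=B\setminus(y\cup\{j\})$ is in $D$.
The triple $(y,j,y')$ determines both $B$ and the edge.
Likewise, a pair $(b,B\setminus b)\in D\times D$ determines both $B$ and the element $b$ of $E$.
For any set $J$ of qubits it follows that
\begin{equation}
	\sum_{B\in\mathcal{B},\,B\subseteq J}2^{|B|}\le r^2+2|J|\,r^2 .
\label{count}
\end{equation}
Taking all qubits for $J$ gives the bound $(2n+1)r^2$.

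For the other bound take $J:=\{j:\{j\}\in D\}$.
This set has at most $r-1$ elements, so (\ref{count}) is below $2r^3$.
Any remaining $B\in\mathcal{B}$ contains a qubit $j$ with $\{j\}\notin D$, which forces $B\setminus\{j\}\in D$.
The remaining sets thus contribute at most $2n\sum_{y\in D}2^{|y|}$.
The count is completed by the standard inequality
\begin{equation}
	\sum_{y\in D}2^{|y|}\le|D|^\nu ,
\label{downset}
\end{equation}
valid for every family closed under subsets.

Inequality (\ref{downset}) follows by induction on $n$, the case $n=0$ being trivial.
Split $D$ into the $a$ sets that do not contain qubit $n$ and the $c$ sets that do, and delete that qubit from the latter.
Both families are closed under subsets, and $c\le a$.
The sum is therefore at most $a^\nu+2c^\nu$.
This is at most $(a+c)^\nu$, because $(1+t)^\nu-1-2t^\nu$ is concave on $[0,1]$ and vanishes at both ends.
Altogether there are at most $K(n,r)$ settings.

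I now turn to stability.
The elements of $\mathcal{K}_S$ with unit trace norm form a compact set, on which the continuous function $\|\cdot\|_M$ is positive.
Hence there is a $\kappa$ with
\begin{equation}
	\|\Delta\|_1\le\kappa\,\|\Delta\|_M\quad\mbox{for all }\Delta\in\mathcal{K}_S .
\label{cone}
\end{equation}
Setting $\Delta=\rho-\sigma$ yields (\ref{stable}).
Since $K(n,r)$ increases with $r$, this proves (\ref{upper}).

The same settings cover amendments that move the support.
Call a subspace $S'$ \textit{near} $S$ if $S'=WS$ for a unitary $W$ with operator norm $\|W-1\|\le1/(4\kappa)$.
For $\Delta\in\mathcal{K}_{S'}$ the operator $W^\dagger\Delta W$ lies in $\mathcal{K}_S$.
It has the same trace norm as $\Delta$ and differs from it by at most $\|\Delta\|_1/(2\kappa)$ in that norm.
Since $\|\cdot\|_M\le\|\cdot\|_1$, inequality (\ref{cone}) gives $\|\Delta\|_1\le\kappa\|\Delta\|_M+\|\Delta\|_1/2$, that is,
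\begin{equation}
	\|\Delta\|_1\le2\kappa\,\|\Delta\|_M\quad\mbox{for all }\Delta\in\mathcal{K}_{S'} .
\label{near}
\end{equation}
Finitely many such neighborhoods cover the compact manifold of $r$-dimensional subspaces.
With a suitable choice of settings for each $S$, the constant in (\ref{upper})'s stability estimate can thus be made to depend on $n$ and $r$ only.

Nor need the rank be exactly $r$.
For a state $\tau$ let $\epsilon(\tau)$ be the minimum of $\tr Q'\tau$ over all $S'$ near $S$, where $Q'$ projects onto $S'^\perp$.
For any state $\rho$ the operator $\rho-\tau+Q'\tau Q'$ lies in $\mathcal{K}_{S'}$.
Applying (\ref{near}) to it, and then exchanging the roles of $\rho$ and $\tau$, one finds
\begin{equation}
	\|\rho-\tau\|_1\le2\kappa\|\rho-\tau\|_M+(2\kappa+1)\,\epsilon ,
\label{robust}
\end{equation}
where $\epsilon:=\min\{\epsilon(\rho),\epsilon(\tau)\}$.

Error bars follow at once.
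Suppose that each of the $k$ settings is measured on $N$ independent copies of the actual state $\rho$.
Let $\chi(\tau)$ be the largest $\ell_1$ distance between the observed frequencies and the distributions predicted by $\tau$.
By Hoeffding's inequality and a union bound over all settings and all sets of outcomes, with probability at least $1-\delta$,
\begin{equation}
	\chi(\rho)\le\eta:=\sqrt{2\,[2^n\ln2+\ln(k/\delta)]/N} .
\end{equation}
On this event every estimate $\tau$, however obtained, satisfies
\begin{equation}
	\|\rho-\tau\|_1\le2\kappa\,[\chi(\tau)+\eta]+(2\kappa+1)\,\epsilon .
\label{errorbar}
\end{equation}
For $\tau=\sigma$ one has $\epsilon=0$, and a good fit confirms the anticipated state without any assumption on $\rho$.
If $\rho$ is an amendment supported near $S$, again $\epsilon=0$, and every state with $\chi(\tau)\le\eta$ lies within $4\kappa\eta$ of $\rho$.
This includes the fitting state of least relative entropy with respect to any full-rank prior guess.
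Inequality (\ref{errorbar}) also equips the estimate of Ref.~\cite{rau} with an error bar that holds whether or not its prior is right.

Finally, for one more factor of $n$ the anticipated state can be dispensed with.
Draw $K(n,2r)$ independent Haar-random product bases $q^i$.
Use one setting that measures $Z$ on all qubits.
In addition, for each qubit $j$ and each $i$, measure the qubits before $j$ along $Z$, qubit $j$ along $X$ or $Y$, and the qubits after $j$ as in $q^i$.
(This three-part layout also appears in Ref.~\cite{gho}, with an adaptive last part.)
The total number of settings is at most
\begin{equation}
	1+2nK(n,2r)=O(n^2r^\nu+nr^3) .
\label{blind}
\end{equation}
I claim that \textit{for every fixed $S$ of dimension at most $r$ these settings satisfy (\ref{cone}), for some $\kappa$, with probability one.}

The proof uses the linear space
\begin{equation}
	\mathcal{T}_S:=\{\Delta=\Delta^\dagger:Q\Delta Q=0\}\subseteq\mathcal{K}_S .
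\end{equation}
Let $S'$ be a fixed subspace of dimension at most $2r$ on the last $m\le n$ qubits.
By the construction above, some $K(n,2r)$ settings on these qubits leave no nonzero element of $\mathcal{T}_{S'}$ invisible.
This is the injectivity of a linear map, and hence the nonvanishing of a real-analytic function of the settings.
It therefore holds almost surely for the restrictions of the $q^i$.

For a string $z$ of values of the first $j$ qubits, write $\Delta_z:=\langle z|\Delta|z\rangle$ and $S_z:=\langle z|S$.
Almost surely the injectivity just described holds for all of the finitely many subspaces $S_{z0}+S_{z1}$.
Now let $\Delta\in\mathcal{K}_S$ be invisible.
The all-$Z$ setting gives $\Delta_z=0$ for all strings of length $n$.
Assume that $\Delta_z=0$ for all strings of length $j$, and take $z$ of length $j-1$.
Then
\begin{equation}
	\Delta_z=|0\rangle\langle1|\otimes C+|1\rangle\langle0|\otimes C^\dagger
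\end{equation}
for some operator $C$ on the qubits after $j$.

If $v$ and $v'$ are orthogonal to $S':=S_{z0}+S_{z1}$, then $|z0\rangle\otimes v+\lambda|z1\rangle\otimes v'$ is orthogonal to $S$ for every complex $\lambda$.
Hence $\mathrm{Re}\,(\lambda\langle v|C|v'\rangle)\ge0$ for all $\lambda$, which forces $\langle v|C|v'\rangle=0$.
So $C+C^\dagger$ and $i(C-C^\dagger)$ lie in $\mathcal{T}_{S'}$.
The settings with $X$ and with $Y$ on qubit $j$ show, respectively, that these two operators are invisible in all the $q^i$.
Both must vanish, and $\Delta_z=0$.
Descending to the empty string gives $\Delta=0$, and compactness gives (\ref{cone}) as before.

\section{\label{example}Example: Cat states}

Let $\sigma$ be a partially or fully dephased cat state, that is, a state of rank two supported on $|0\dots0\rangle$ and $|1\dots1\rangle$.
Choose as frame the eigenbasis of $X$ on every qubit.
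Then $Pe_y$ is proportional to $|0\dots0\rangle+(-1)^{|y|}|1\dots1\rangle$.
For every $x$ the vectors $Pe_x$ and $Pe_{x\oplus\{1\}}$ span $S$, so the frame is regular and $D=\{\emptyset,\{1\}\}$.

The family $\mathcal{B}$ consists of the sets that contain at most one qubit other than the first.
In laboratory terms, one measures the first qubit along $X$, $Y$ or $Z$, at most one other qubit along $Y$ or $Z$, and all the rest along $X$.
These are $6n-3$ settings.
For four qubits they number $21$ instead of $81$, and for eight qubits $45$ instead of $6561$.

Three settings would already single out $\sigma$ from exact data: one along $Z$, which fixes the support and the populations, and two equatorial ones for the coherence.
Stability is more demanding, and I will show that it requires at least $2n+2$ settings.
The argument extends to the states needed for (\ref{lower}), so I give it in general.

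First, \textit{stable confirmation fails if some nonzero $\Delta\in\mathcal{T}_S$ is invisible.}
Such a $\Delta$ is traceless.
Let $G:=(P/2+Q)\Delta\sigma^{-1}$, with the inverse taken on $S$, so that $\Delta=G\sigma+\sigma G^\dagger$.
Normalizing $(1+\theta G)\sigma(1+\theta G)^\dagger$ yields states of rank at most $r$ with
\begin{equation}
	\rho_\theta=\sigma+\theta\Delta+O(\theta^2) .
\end{equation}
Their trace distance from $\sigma$ is of order $\theta$, whereas $\|\rho_\theta-\sigma\|_M=O(\theta^2)$.
This contradicts (\ref{stable}).

The failure has a direct statistical meaning.
Suppose that each recorded bit is flipped independently with a known probability $0<\gamma<1/2$.
The inverse of this noise has $\ell_1$ operator norm $(1-2\gamma)^{-n}$.
With stable settings, and $\chi$ computed from the noisy predictions, (\ref{errorbar}) therefore survives with $\chi+\eta$ multiplied by this factor.

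With an invisible $\Delta$ the situation is different.
All outcomes now have probability at least $\gamma^n$, so the relative entropy between the data of $\rho_\theta$ and of $\sigma$ is $O(N\theta^4)$.
For $\theta$ a small multiple of $N^{-1/4}$, Pinsker's inequality bounds their total variation distance by $1/2$.
Every estimator then has an error of order at least $N^{-1/4}$, with probability at least $1/4$, on one of these two states.

Second, a single setting reveals very little about operators of \textit{full weight}, by which I mean linear combinations of tensor products of $n$ traceless single-qubit operators.
The projectors of a setting have the form $\bigotimes_j[1+(-1)^{x_j}A_j]/2$ with traceless Hermitian $A_j$.
For $\Delta$ of full weight,
\begin{equation}
	\langle e_x|\Delta|e_x\rangle=2^{-n}(-1)^{|x|}\tr[\Delta\,(A_1\otimes\dots\otimes A_n)] .
\end{equation}
Invisibility in one setting is thus a single real linear condition.
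It follows that \textit{stable confirmation needs at least as many settings as there are linearly independent full-weight operators in $\mathcal{T}_S$.}
For a state of full rank these are all $3^n$, so no prior-free saving is possible there.

Third, the supports of generalized cat states admit many such operators.
Set aside $\ell$ qubits, and among the other $n-\ell$ choose a set $J$ of $m$ qubits.
Fix an integer $s\ge0$ with $\min\{m,2s+1\}<n-\ell$.
With $\bar y$ denoting the complement of $y$ within the $n-\ell$ qubits, let
\begin{equation}
	S_1:=\spn\{|y\rangle,|\bar y\rangle : y\subseteq J,\ |y|\le s\}
\end{equation}
and $S:=S_1\otimes(\mathbb{C}^2)^{\otimes\ell}$.
For $B\subseteq J$ with $|B|\le2s+1$ consider, on the $n-\ell$ qubits,
\begin{eqnarray}
	O_B&:=&\bigotimes_{j\in B}Z_j\otimes\bigotimes_{j\notin B}|0\rangle\langle1|_j
	\nonumber\\
	&=&\sum_{b\subseteq B}(-1)^{|b|}\,|b\rangle\langle\overline{B\setminus b}| .
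\end{eqnarray}
In each term $|b|\le s$ or $|B\setminus b|\le s$, so either the ket or the bra belongs to $S_1$.

Consequently $O_B+O_B^\dagger$ and $i(O_B-O_B^\dagger)$, tensored with any string in $\{X,Y,Z\}^{\otimes\ell}$, are full-weight elements of $\mathcal{T}_S$.
No $B$ exhausts the $n-\ell$ qubits.
The operators $O_B$ and $O_B^\dagger$ are therefore distinct members of the basis $\{Z,|0\rangle\langle1|,|1\rangle\langle0|\}^{\otimes(n-\ell)}$, and the elements just listed are linearly independent.
Taking for $\sigma$ any state with support $S$ proves
\begin{equation}
	k(n,r)\ge2\cdot3^\ell\sum_{i=0}^{2s+1}\binom{m}{i}
	\ \ \mbox{if}\ \
	r\ge2^{\ell+1}\sum_{i=0}^{s}\binom{m}{i} .
\label{general}
\end{equation}
The cat state is the case $\ell=s=0$, $m=n$, where the bound is $2n+2$.

Now let $2\le r\le n$.
Choose $s=0$, $\ell=\lfloor\log_2r\rfloor-1$ and $m=n-\ell$.
Then $\ell+1\le n/2$ and $3^\ell\ge r^\nu/9$, so
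\begin{equation}
	k(n,r)\ge2\cdot3^\ell\,(n-\ell+1)\ge nr^\nu/9 .
\label{first}
\end{equation}
Alternatively, choose $\ell=0$, $s=1$ and $m=t-1$, where $t:=\lfloor r/2\rfloor\ge r/3$.
This gives
\begin{equation}
	k(n,r)\ge t\,(t^2-3t+8)/3\ge t^3/6\ge r^3/162 .
\end{equation}
Adding $9$ times the first bound to $162$ times the second proves (\ref{lower}).

The construction also reaches beyond $r\le n$.
The derivation of (\ref{first}) applies whenever $2\le r\le2^{n/2}$.
For fixed $s$ and large $n$, the choice $\ell=0$, $m=n$ gives a rank $r$ of order $n^s$ and a bound of order $n^{2s+1}$.
At these ranks the second expression in (\ref{upper}), of order $nr^2$, is optimal up to a factor depending only on $s$.

Lastly, an element of $\mathcal{T}_S$ has at most $r$ positive and at most $r$ negative eigenvalues.
If it is nonzero and invisible, its normalized positive and negative parts are distinct states of rank at most $r$ with identical data.
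The lower bounds therefore also apply to any fixed family of settings that distinguishes all states of rank at most $r$, even from exact data.

\section{\label{conclusion}Conclusion}

I have shown that a small number of local settings suffices to confirm or incrementally amend any anticipated state of low rank, and that the resulting error bars on unmeasured degrees of freedom require no prior.
They follow from positivity and from the linear relations that every low-dimensional support obeys in a generic local frame.
For $2\le r\le n$ the necessary and sufficient number of settings is $\Theta(nr^{\log_23}+r^3)$.
Without an anticipated state, the random settings counted in (\ref{blind}) still suffice.

Several questions remain.
For $r>n$ the bounds meet at the ranks of order $n^s$ but leave gaps elsewhere, and for $r=1$ I make no claim of optimality.
I do not know whether the extra factor $n$ in (\ref{blind}) is needed.
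Most important for practice would be explicit bounds on $\kappa$.
They would turn the optimal count of settings into a trade-off between settings and copies.

\end{document}
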